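\documentclass[aps,prd,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Lc}{\Lambda_c}
\newcommand{\cV}{\mathcal C_V}
\newcommand{\cA}{\mathcal C_A}
\newcommand{\cS}{\mathcal C_S}
\newcommand{\cP}{\mathcal C_P}
\newcommand{\cT}{\mathcal C_T}
\newcommand{\Ht}{\widetilde H}
\newcommand{\hz}{\hat{\bm z}}
\newcommand{\hp}{\hat{\bm p}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title{Determining all weak phases in
\texorpdfstring{$\Lambda_b\to\Lambda_c\tau^-\bar\nu_\tau$}{baryonic semitauonic decays}
from visible final states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baryonic angular moments probe a weak phase that is invisible in $\bar B\to D^*\tau^-\bar\nu_\tau$, but it has remained open whether all phases can be separated when several operators contribute.
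We answer this question using the spin correlations in $\Lambda_b\to\Lambda_c(\to\Lambda\pi)\tau^-(\to\pi^-\pi^0\nu_\tau)\bar\nu_\tau$.
We prove that the visible distribution at a single dilepton mass determines all five complex Wilson coefficients up to a common phase, without knowledge of the tau direction.
The inversion is explicit and has no discrete ambiguity.
It holds outside one hyperplane, which in the heavy-quark limit corresponds to a complete cancellation of the Standard Model operator.
Under explicit nondegeneracy conditions, all relative weak phases follow modulo $\pi$ from the signs of the form factors alone.
By contrast, the tau-spin-summed and $\tau\to\pi\nu$ distributions cannot fix the sign of $\operatorname{Im}C_{S_R}$ in the heavy-quark limit.
For a recently studied scalar benchmark, tau polarimetry lowers the ideal yield for a $5\sigma$ signal from $2.5\times10^4$ events to at most about $1.5\times10^3$.
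\end{abstract}
\maketitle

\section{Introduction}
With $C\!P$ violation now established in a baryon decay~\cite{LHCb}, it is natural to ask how much baryons can tell us about weak phases beyond the Standard Model (SM).
The transition $b\to c\tau\bar\nu_\tau$ is a clean place to ask.
For left-handed neutrinos it is governed by five complex Wilson coefficients, and hence by four relative phases.
Parity removes two of the five hadronic currents from $\bar B\to D$ and one from $\bar B\to D^*$.
All five contribute to $\Lb\to\Lc$.

B\"oer \emph{et al.} derived the tau-spin-summed distribution of $\Lb\to\Lc(\to\Lambda\pi)\tau^-\bar\nu_\tau$ and found that it contains 22 of the 25 real bilinears of the coefficients~\cite{Boer}; see also Ref.~\cite{BJ}.
Li \emph{et al.} recently compared its $C\!P$-odd moment $K_{3s}$ with the mesonic moments $I_{7,8,9}$~\cite{Li}.
They showed that $K_{3s}$ probes a scalar phase to which $\bar B\to D^*$ is blind.
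Their benchmarks vary one coefficient at a time, assume a known tau direction, and use lattice form factors.
They leave open whether all phases can be separated in a general fit.
The four integrated moments cannot do this at first order around the SM, since $I_8$ and $I_9$ measure the same bilinear.

The tau decay supplies further information.
The visible distribution for $\tau\to\pi\nu$, including its $C\!P$-odd terms, is given in Refs.~\cite{Hu,Arslan}.
The tau polarization normal to the decay plane is a long-known probe of weak phases~\cite{Wu}, and it was computed for $\Lb\to\Lc$, summed over the $\Lc$ spin, in Ref.~\cite{Penalva}.
Hagiwara, Nojiri, and Sakaki showed that multipion tau decays make the phases in $\bar B\to D\tau\bar\nu$ visible~\cite{HNS}, and we adopt their idea.
The recovery of spin information despite missing neutrinos is also studied in Refs.~\cite{Alonso,Asadi,Ai}, and relations among mesonic angular coefficients in Ref.~\cite{Alguero}.
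To our knowledge, a unique reconstruction of the full set of coefficients has not been established.

We establish it here for the baryonic decay alone.
We first show that the visible distribution with $\tau^-\to\pi^-\pi^0\nu_\tau$ determines the joint spin-density matrix of the $\Lc$ and the tau.
We then invert this matrix for all five complex coefficients at once.
A second inversion gives the weak phases without numerical form-factor input.
We also exhibit an ambiguity of the distributions of Refs.~\cite{Boer,Li,Hu} and bound the statistical gain for a scalar phase.
The analysis is analytic. The few numbers quoted follow by direct substitution of published central values.

\section{Effective Hamiltonian and operator basis}
\label{sec:eft}
We use the normalization of Ref.~\cite{Li},
\begin{align}
 {\cal H}_{\rm eff}={}&\sqrt2G_FV_{cb}\big[
 \bar c\gamma^\mu(\cV-\cA\gamma_5)b\;\bar\tau\gamma_\mu P_L\nu_\tau\nonumber\\
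 &+\bar c(\cS+\cP\gamma_5)b\;\bar\tau P_L\nu_\tau\nonumber\\
 &+2\cT\,\bar c\sigma^{\mu\nu}P_Lb\;\bar\tau\sigma_{\mu\nu}P_L\nu_\tau\big]+\text{h.c.},
 \label{eq:ham}
\end{align}
with $P_L=(1-\gamma_5)/2$ and $\sigma^{\mu\nu}=i[\gamma^\mu,\gamma^\nu]/2$.
In terms of the chiral new-physics coefficients,
\begin{equation}
 \mathcal C_{V,A}=1+C_{V_L}\pm C_{V_R},\qquad
 \mathcal C_{S,P}=C_{S_R}\pm C_{S_L},
\end{equation}
and $\cT=2C_T$.
The SM has $\cV=\cA=1$ and $\cS=\cP=\cT=0$.
A common phase of the five coefficients is unobservable.

We assume an unpolarized $\Lb$ of known momentum, as in Ref.~\cite{Hu}.
The form factors are real, the daughters are narrow, and the tau decays as in the SM.
The $\Lc\to\Lambda\pi$ asymmetry parameter $\alpha\ne0$ is taken as known.
Electromagnetic corrections are neglected.

\section{Form factors and helicity amplitudes}
\label{sec:ff}
The hadronic input consists of the ten helicity form factors of Refs.~\cite{FY,DLM,Datta}.
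Let $q^2$ be the squared mass of the $\tau\bar\nu_\tau$ pair, and define
\begin{equation}
 M_\pm=m_{\Lb}\pm m_{\Lc},\quad s_\pm=M_\pm^2-q^2,\quad r=\frac{m_\tau}{\sqrt{q^2}}.
\end{equation}
We work at $m_\tau^2<q^2<M_-^2$ and absorb the kinematic factors into
\begin{align}
 F_0&=\sqrt{s_-/q^2}\,M_+f_+,& G_0&=\sqrt{s_+/q^2}\,M_-g_+,\nonumber\\
 F_1&=\sqrt{s_-}\,f_\perp,& G_1&=\sqrt{s_+}\,g_\perp,\nonumber\\
 F_t&=\sqrt{s_+/q^2}\,M_-f_0,& G_t&=\sqrt{s_-/q^2}\,M_+g_0,\nonumber\\
 F_S&=\frac{\sqrt{q^2}\,F_t}{m_b-m_c},& G_P&=\frac{\sqrt{q^2}\,G_t}{m_b+m_c},\nonumber\\
 H_0&=4\sqrt{s_-}\,h_+,& \Ht_0&=4\sqrt{s_+}\,\widetilde h_+,\nonumber\\
 H_1&=4\sqrt{s_-/q^2}\,M_+h_\perp,& \Ht_1&=4\sqrt{s_+/q^2}\,M_-\widetilde h_\perp .
 \label{eq:ff}
\end{align}
The labels $0,1,t$ refer to longitudinal, transverse, and timelike currents.
Lattice QCD finds all ten form factors positive in the decay region~\cite{DLM,Datta}, and we assume this throughout.
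By the heavy-quark limit we mean $M_\pm=m_b\pm m_c$, with all ten equal to one function $\zeta$~\cite{IW}.
This limit serves only as a special case. Neither inversion relies on it.

For $\Lc$ helicity $\lambda/2$, with $\lambda=\pm$, and for $j=0,1$, the vector and tensor amplitudes are
\begin{equation}
 v_j^\lambda=F_j\cV-\lambda G_j\cA,\qquad
 t_j^\lambda=(H_j+\lambda\Ht_j)\cT .
 \label{eq:vt}
\end{equation}
The decay depends on the ten combinations
\begin{align}
 a^\lambda&=rF_t\cV+F_S\cS-\lambda(rG_t\cA+G_P\cP),\nonumber\\
 b_j^\lambda&=rv_j^\lambda+t_j^\lambda,\qquad
 d_j^\lambda=v_j^\lambda+rt_j^\lambda .
 \label{eq:abd}
\end{align}
The amplitudes $a$ and $b$ produce a tau of positive helicity, and $d$ produces one of negative helicity.
They are derived in the Appendix, where they are also matched to those of Refs.~\cite{Boer,Li}.

\section{Angular distributions and spin correlations}
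\label{sec:angular}
We now identify the measurable products of these amplitudes.
We begin with a known tau direction and then remove that assumption.

\subsection{Joint spin-density matrix}
\label{sec:rho}
In the dilepton rest frame, let the $\Lc$ move along $\hz$ and the tau along $\bm n=(\sin\theta,0,\cos\theta)$.
Other azimuths follow by rotation about $\hz$.
We abbreviate $c_\theta=\cos\theta$ and $s_\theta=\sin\theta$, and set $\bm e=(c_\theta,i,-s_\theta)$.
The amplitudes for the two tau helicities are
\begin{align}
 \Psi_+&=\begin{pmatrix}a^++b_0^+c_\theta& b_1^+s_\theta\\
 -b_1^-s_\theta& a^-+b_0^-c_\theta\end{pmatrix},\nonumber\\
 \Psi_-&=\begin{pmatrix}-d_0^+s_\theta& d_1^+(1+c_\theta)\\
 d_1^-(1-c_\theta)& -d_0^-s_\theta\end{pmatrix}.
 \label{eq:psi}
\end{align}
Rows label the $\Lc$ spin and columns the $\Lb$ spin along $\hz$.
Summing over the latter gives the density matrix $\rho$, with $2\times2$ blocks $\rho_{ss'}=\Psi_s\Psi_{s'}^\dagger$.

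Let $\hp$ be the $\Lambda$ direction in the $\Lc$ rest frame, and put $\Pi=1+\alpha\,\hp\cdot\bm\sigma$.
A fully specified hadronic tau decay analyzes the tau spin along a unit polarimeter vector $\bm\xi$~\cite{Kuhn}.
The distribution in $\bm n$, $\hp$, and $\bm\xi$ is proportional to
\begin{align}
 W={}&(1+\bm\xi\cdot\bm n)\Tr(\Pi\rho_{++})
 +(1-\bm\xi\cdot\bm n)\Tr(\Pi\rho_{--})\nonumber\\
 &+2\re\big[(\bm\xi\cdot\bm e)\Tr(\Pi\rho_{+-})\big].
 \label{eq:W}
\end{align}
With $\avg{\cdots}$ the isotropic average over the three directions, the spectrum is $\dd\Gamma/\dd q^2=\tfrac32N_B^2\avg W$, where
\begin{equation}
 N_B^2=\frac{G_F^2|V_{cb}|^2q^2\sqrt{s_+s_-}\,(1-r^2)^2}{384\pi^3m_{\Lb}^3}
\end{equation}
and daughter branching fractions are omitted.

Multiplying the matrices in Eq.~\eqref{eq:psi} gives
\begin{widetext}
\begin{align}
 \rho_{--}^{\lambda\lambda}&=|d_0^\lambda|^2s_\theta^2+|d_1^\lambda|^2(1+\lambda c_\theta)^2,
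 \qquad
 \rho_{--}^{+-}=-s_\theta\big[w^+(1-c_\theta)+w^{-*}(1+c_\theta)\big],
 \label{eq:rmm}\\
 \rho_{+-}^{\lambda\lambda}&=-s_\theta\big(U^\lambda+Z^\lambda c_\theta\big),
 \qquad
 \rho_{+-}^{\lambda,-\lambda}=(1-\lambda c_\theta)\big(\widetilde U^\lambda+\widetilde Z^\lambda c_\theta\big),
 \label{eq:rpm}\\
 \rho_{++}^{\lambda\lambda}&=|a^\lambda|^2+|b_1^\lambda|^2+2\re(a^\lambda b_0^{\lambda*})c_\theta
 +\big(|b_0^\lambda|^2-|b_1^\lambda|^2\big)c_\theta^2,\nonumber\\
 \rho_{++}^{+-}&=s_\theta\big[b_1^+a^{-*}-a^+b_1^{-*}
 +\big(b_1^+b_0^{-*}-b_0^+b_1^{-*}\big)c_\theta\big].
 \label{eq:rpp}
\end{align}
\end{widetext}
Superscripts on $\rho$ label the $\Lc$ spin, and
\begin{align}
 w^\lambda&=d_0^\lambda d_1^{-\lambda*},\nonumber\\
 U^\lambda&=a^\lambda d_0^{\lambda*}-\lambda b_1^\lambda d_1^{\lambda*},\nonumber\\
 \widetilde U^\lambda&=a^\lambda d_1^{-\lambda*}-\lambda b_1^\lambda d_0^{-\lambda*},\nonumber\\
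 Z^\lambda&=b_0^\lambda d_0^{\lambda*}-b_1^\lambda d_1^{\lambda*},\nonumber\\
 \widetilde Z^\lambda&=b_0^\lambda d_1^{-\lambda*}-b_1^\lambda d_0^{-\lambda*}.
 \label{eq:moments}
\end{align}
Within each entry, the displayed functions of $\theta$ are linearly independent.
Knowing $\rho(\theta)$ is therefore equivalent to knowing their coefficients.
Equations~\eqref{eq:rmm}--\eqref{eq:rpp} contain $8+16+10=34$ real coefficients, which we call the moments $\mathcal M_i$.

As a check, averaging over $\bm\xi$ gives the unnormalized coefficient of $\bm n\cdot(\hz\times\hp)$,
\begin{equation}
 {\cal K}_{3s}=\alpha N_B^2\im\big[w^--w^++b_1^+a^{-*}-a^+b_1^{-*}\big],
\end{equation}
which agrees with Refs.~\cite{Boer,Li}.

\subsection{Visible distribution}
\label{sec:visible}
\emph{All 34 moments can be obtained as averages of bounded functions of the visible momenta in $\tau^-\to\pi^-\pi^0\nu_\tau$ events. The tau direction is not needed.}

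To show this, let $m<m_\tau$ be the dipion mass and $Q=p_{\pi^-}-p_{\pi^0}$.
In the isospin limit the decay amplitude is proportional to $\bar u_\nu\gamma^\mu P_Lu_\tau Q_\mu$.
Quantize the tau spin along the dipion direction in the tau rest frame, and call its components $c_\pm$.
Let $(\theta_Q,\phi_Q)$ be the $\pi^-$ angles about this axis in the dipion rest frame.
The neutrino spin points along the axis, and the boost between the two frames has $e^y=m_\tau/m$.
The amplitude is then proportional to
\begin{equation}
 m_\tau\cos\theta_Q\,c_++m\sin\theta_Q\,e^{-i\phi_Q}c_- .
\end{equation}
Thus $\bm\xi$ is the spin direction of the spinor $(m_\tau\cos\theta_Q,\,m\sin\theta_Qe^{i\phi_Q})$.
This spinor never vanishes, and $\bm\xi$ covers the whole unit sphere as the pion angles vary.

Next, let $(\vartheta,\varphi)$ be the dipion angles about $\bm n$ in the tau rest frame, and let $\hat{\bm k}$ be the dipion direction in the dilepton frame.
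The dipion energy in the latter frame fixes $\vartheta$, and with it the angle between $\bm n$ and $\hat{\bm k}$.
The only unobserved variable is the azimuth $\psi$ of $\bm n$ about $\hat{\bm k}$.
The pairs $(\bm n,\varphi)$ and $(\hat{\bm k},\psi)$ label orthonormal frames that differ by a fixed rotation, so $\dd\Omega_n\dd\varphi=\dd\Omega_k\dd\psi$.
The visible density is therefore the $\psi$ average of $W$ times the positive unpolarized decay weight.
It has the form
\begin{equation}
 W_{\rm vis}(x)=\sum_{i=1}^{34}\mathcal M_i\,\Phi_i(x),
\end{equation}
where $x$ collects the visible variables.
The functions $\Phi_i$ are known, bounded, and continuous near $\vartheta=0$.

Suppose that $\sum_i\delta\mathcal M_i\Phi_i$ vanishes almost everywhere, and let $\delta\rho$ be the matrix with moments $\delta\mathcal M_i$.
By continuity the sum vanishes at $\vartheta=0$.
There $\bm n=\hat{\bm k}$ and the $\psi$ average is trivial, so
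\begin{equation}
 \Tr\big\{[\Pi\otimes(1+\bm\xi\cdot\bm\sigma)]\,\delta\rho(\hat{\bm k})\big\}=0
\end{equation}
for all $\hp$, $\bm\xi$, and $\hat{\bm k}$.
Since $\alpha\neq0$, the operators in square brackets span the Hermitian $4\times4$ matrices.
Hence $\delta\rho=0$, and the $\Phi_i$ are linearly independent.
Their Gram matrix ${\cal G}_{ij}=\int\dd x\,\Phi_i\Phi_j$ is invertible, and
\begin{equation}
 \mathcal M_i=\sum_j({\cal G}^{-1})_{ij}\int\dd x\,\Phi_j(x)W_{\rm vis}(x).
 \label{eq:gram}
\end{equation}
This proves the statement.
The endpoint $\vartheta=0$ enters only the proof of independence. Equation~\eqref{eq:gram} uses all events and has finite variance.

\subsection{Comparison with the spin-summed and single-pion distributions}
\label{sec:blind}
The distributions considered previously lose part of this information.
Take $\cV=\cA=1$ and $\cT=0$, with $\cS$ and $\cP$ arbitrary.
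Let $W_{\rm odd}$ be the part of $W$ that changes sign when both are conjugated.

In the operator notation of the Appendix, $\Psi_+=a+r\,\bm v\cdot\bm n$ and $\Psi_-=\bm v\cdot\bm e$, with
\begin{equation}
 \bm v^\dagger=(F_0-G_0\sigma_z)\hz-G_1\bm\sigma_\perp+iF_1\,\hz\times\bm\sigma .
\end{equation}
Here $\perp$ denotes the part orthogonal to $\hz$.
The imaginary part of the diagonal matrix $a$ is $a_I=F_S\im\cS-G_P\im\cP\,\sigma_z$.
Define real vectors by $\bm R+i\bm I=\tfrac12\Tr(\Pi\,a_I\bm v^\dagger)$.
The trace gives
\begin{align}
 \bm R={}&F_S\im\cS\,\big[(F_0-\alpha G_0\hat p_z)\hz-\alpha G_1\hp_\perp\big]\nonumber\\
 &+G_P\im\cP\,\big[(G_0-\alpha F_0\hat p_z)\hz+\alpha F_1\hp_\perp\big],\nonumber\\
 \bm I={}&\alpha\,(F_SF_1\im\cS-G_PG_1\im\cP)\,\hz\times\hp .
 \label{eq:RI}
\end{align}
Write $\bm\xi_T=\bm\xi-(\bm\xi\cdot\bm n)\bm n$.
Inserting $(\bm\xi\cdot\bm e)\bm e^*=\bm\xi_T-i\,\bm n\times\bm\xi$ in Eq.~\eqref{eq:W}, we find
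\begin{equation}
 \tfrac14W_{\rm odd}=(\bm n\times\bm\xi)\cdot\bm R
 -\big[\bm\xi_T+r(1+\bm\xi\cdot\bm n)\bm n\big]\cdot\bm I .
 \label{eq:odd}
\end{equation}

The $\bm R$ term disappears from the spin-summed distribution.
It also disappears from the visible $\tau\to\pi\nu$ distribution.
In that decay $\bm\xi$ lies in the plane of $\bm n$ and the pion direction $\hat{\bm k}$.
The vector $\bm n\times\bm\xi$ is then orthogonal to $\hat{\bm k}$ and averages to zero over $\psi$.
Both distributions are therefore unchanged by conjugation whenever
\begin{equation}
 F_SF_1\im\cS=G_PG_1\im\cP .
 \label{eq:blind}
\end{equation}
Such a direction exists at every $q^2$, for any form factors.

In the heavy-quark limit $F_SF_1=G_PG_1=\zeta^2\sqrt{s_+s_-}$, and Eq.~\eqref{eq:blind} reduces to $\im C_{S_L}=0$.
\emph{In this limit, a single new coefficient $C_{S_R}$ and its conjugate give identical spin-summed and single-pion distributions over the entire spectrum.}
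This is consistent with the narrow range $|\avg{K_{3s}}|\le0.45\times10^{-2}$ found for $C_{S_R}$ at $68.3\%$ in Ref.~\cite{Li}, where that phase is probed mainly by the mesonic moment $I_7$.
The vector $\bm R$ does not vanish in this direction, and the two-pion distribution retains it.

\section{Reconstruction of the Wilson coefficients}
\label{sec:inverse}
We now solve for the coefficients, first with the form factors given and then with only their signs.
The main obstacle is that $\rho$ is unchanged when the two columns of Eq.~\eqref{eq:psi} are rephased independently.
Each argument must recover this relative phase.

\subsection{Known form factors}
\label{sec:known}
Define the real quantities
\begin{align}
 \Delta_V&=F_0H_1-F_1H_0,\qquad \Delta_A=G_0\Ht_1-G_1\Ht_0,\nonumber\\
 \Sigma&=F_0G_1+F_1G_0,\nonumber\\
 \Delta_T&=\Delta_V(G_0H_1+G_1H_0)-\Delta_A(F_0\Ht_1+F_1\Ht_0),
\end{align}
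and the linear combination
\begin{equation}
 \Omega=\Sigma\,(\Delta_V\cV+\Delta_A\cA)+r\Delta_T\cT .
 \label{eq:Omega}
\end{equation}
Our main result is the following.

\emph{If $\Omega\neq0$ at one value of $q^2$, the visible distribution at that value determines $\cV,\cA,\cS,\cP,\cT$ uniquely up to a common phase. Every variation of the coefficients other than this phase changes the distribution at first order.}

The four amplitudes $d_j^\lambda$ depend on only three coefficients, and the resulting linear relation fixes the missing phase.
Equations~\eqref{eq:vt} and \eqref{eq:abd} give
\begin{align}
 F_0(d_1^++d_1^-)-F_1(d_0^++d_0^-)&=2r\Delta_V\cT,\nonumber\\
 G_0(d_1^+-d_1^-)-G_1(d_0^+-d_0^-)&=2r\Delta_A\cT .
 \label{eq:T}
\end{align}
Eliminating $\cT$ shows that $\mu_0^\lambda d_0^\lambda+\mu_1^\lambda d_1^{-\lambda}$ is the same for both values of $\lambda$, where
\begin{equation}
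 \mu_0^\lambda=\Delta_VG_1-\lambda\Delta_AF_1,\quad
 \mu_1^\lambda=\Delta_VG_0+\lambda\Delta_AF_0 .
\end{equation}
Substitution identifies the common value,
\begin{equation}
 \mu_0^\lambda d_0^\lambda+\mu_1^\lambda d_1^{-\lambda}=\Omega\qquad(\lambda=\pm).
 \label{eq:link}
\end{equation}
The same amplitude $\Omega$ can thus be built from either column of $\Psi_-$, and it serves as a phase reference for both.
It follows that
\begin{align}
 d_0^\lambda\,\Omega^*&=\mu_0^\lambda|d_0^\lambda|^2+\mu_1^\lambda w^\lambda,\nonumber\\
 d_1^{-\lambda}\Omega^*&=\mu_0^\lambda w^{\lambda*}+\mu_1^\lambda|d_1^{-\lambda}|^2,\nonumber\\
 |\Omega|^2&=\mu_0^+(d_0^+\Omega^*)+\mu_1^+(d_1^-\Omega^*).
 \label{eq:dsol}
\end{align}
All three expressions are linear in the moments.
In particular, any coefficients that reproduce the data have the same nonzero $|\Omega|$.
We use the common phase to make $\Omega$ positive.
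Equation~\eqref{eq:dsol} then gives all four $d_j^\lambda$.

Since $\Omega\neq0$, at least one of $\Delta_V$ and $\Delta_A$ is nonzero, and Eq.~\eqref{eq:T} gives $\cT$.
The vector and axial-vector coefficients follow from
\begin{align}
 \cV&=\frac{d_0^++d_0^--2rH_0\cT}{2F_0},\nonumber\\
 \cA&=\frac{d_0^--d_0^++2r\Ht_0\cT}{2G_0}.
 \label{eq:VA}
\end{align}
These three coefficients fix the $b_j^\lambda$.
Combining $U^\lambda$ and $\widetilde U^\lambda$ by means of Eq.~\eqref{eq:link}, we obtain
\begin{equation}
 a^\lambda\Omega^*=\mu_0^\lambda U^\lambda+\mu_1^\lambda\widetilde U^\lambda
 +\lambda b_1^\lambda\big(\mu_0^\lambda d_1^{\lambda*}+\mu_1^\lambda d_0^{-\lambda*}\big),
 \label{eq:asol}
\end{equation}
whose right-hand side is now known.
Finally,
\begin{align}
 \cS&=\frac{a^++a^--2rF_t\cV}{2F_S},\nonumber\\
 \cP&=\frac{a^--a^+-2rG_t\cA}{2G_P}.
 \label{eq:SP}
\end{align}
No step involves a choice, so the solution is unique.
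On the nine-dimensional set $\Omega>0$, these formulas are a smooth left inverse of the map from coefficients to moments.
The derivative of that map is therefore injective.
Together with Sec.~\ref{sec:visible}, this proves both assertions.

The absolute rate is needed only for the overall scale.
The normalized distribution already fixes the four complex ratios of the coefficients.

Some condition such as $\Omega\ne0$ is unavoidable.
If $\cV=\cA=\cT=0$, only the $|a^\lambda|^2$ are measurable, and the sign of $\im(\cS\cP^*)$ is lost.
The excluded hyperplane is, however, far from the SM.
In the heavy-quark limit $\Delta_V=\Delta_A=4\zeta^2s_+s_-/q^2$ and $\Delta_T=0$, so
\begin{equation}
 \Omega=2\Sigma\Delta_V\,(1+C_{V_L}).
\end{equation}
The lattice form factors change this little.
The values in Table~\ref{tab:ff} give $\Delta_V\simeq62.3$ and $\Delta_A\simeq55.6$ in GeV$^2$, and hence
\begin{equation}
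 \Omega\propto1+C_{V_L}+0.06\,C_{V_R}+\epsilon\,\cT,\qquad|\epsilon|<0.01 .
\end{equation}
At these central values, the reconstruction can fail only if new physics essentially cancels the SM operator.

\begin{table}[tb]
\caption{The functions of Eq.~\eqref{eq:ff}, in GeV, at $q^2=7$ GeV$^2$ for the central values of the nominal lattice fits~\cite{DLM,Datta}.}
\label{tab:ff}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$j$ & $F_j$ & $G_j$ & $H_j$ & $\Ht_j$\\ \hline
0 & 4.787 & 6.212 & 7.79 & 19.30\\
1 & 2.125 & 4.923 & 16.47 & 24.25
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Unknown form factors}
\label{sec:unknown}
We now treat the ten form factors as arbitrary positive functions of $q^2$.
Arrange the amplitudes in the matrix
\begin{equation}
 \mathsf d=\begin{pmatrix}d_0^+&d_1^+\\ d_1^-&d_0^-\end{pmatrix},
\end{equation}
define $\mathsf b$, $\mathsf v$, and $\mathsf t$ in the same way, and let $\eta=\operatorname{diag}(1,-1)$.
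We call a value of $q^2$ \emph{regular} if the true amplitudes satisfy one of two conditions:
\begin{enumerate}
\item[(i)] $\det\mathsf d\ne0$;
\item[(ii)] $\mathsf d\neq0$, and all rows of $\mathsf d$ and $\mathsf b$ are multiples of one vector $(u_1,u_2)$ with $u_1u_2\ne0$ and $|u_1|\ne|u_2|$.
\end{enumerate}

\emph{Suppose $|1+C_{V_L}|\ne|C_{V_R}|$. The normalized visible distribution at one regular $q^2$ fixes $\arg(\cA/\cV)$, decides whether $\cT$ vanishes, and otherwise fixes $\arg(\cT/\cV)$. It also decides whether $\cS/\cV$ and $\cP/\cA$ are real. Two regular values fix each nonreal one of these two ratios as a complex number. No form-factor value is required.}

The hypothesis is equivalent to $\re(\cV\cA^*)\neq0$, so $\cV$ and $\cA$ are nonzero.
Consider a second set of coefficients and positive form factors, marked by primes, that gives the same normalized distribution.
After a common rescaling of the primed form factors, the moments of the two sets agree.

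We first show that the amplitudes agree up to the column phases.
The moments of $\rho_{--}$ fix each column of $\mathsf d$ up to a phase, so we may rephase the primed columns to make $\mathsf d'=\mathsf d$.
The moments of $\rho_{+-}$ fix
\begin{equation}
 \mathsf b\,\eta\,\mathsf d^\dagger=
 \begin{pmatrix}Z^+&\widetilde Z^+\\-\widetilde Z^-&-Z^-\end{pmatrix},
\end{equation}
and the highest powers of $c_\theta$ in Eq.~\eqref{eq:rpp} fix $\mathsf b\eta\mathsf b^\dagger$.
The difference $E=\mathsf b'-\mathsf b$ thus obeys $E\eta\mathsf d^\dagger=0$.
In case (i) this gives $E=0$.
In case (ii) the rows of $E$ have the form $z_k(u_2^*,u_1^*)$, and $E\eta\mathsf b^\dagger=0$.
Equality of $\mathsf b'\eta\mathsf b'^\dagger$ and $\mathsf b\eta\mathsf b^\dagger$ then requires $E\eta E^\dagger=0$.
Its diagonal entries are $|z_k|^2(|u_2|^2-|u_1|^2)$, so again $E=0$.
In both cases neither column of $\mathsf d$ vanishes, so $U^\lambda$ and $\widetilde U^\lambda$ give $a'^\lambda=a^\lambda$.

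We next remove the column phases.
Undoing the rephasing, and dropping a common phase, the primed amplitudes equal the true ones with the first column multiplied by $e^{i\omega}$ and the second by $e^{-i\omega}$.
The same holds for
\begin{equation}
 \mathsf v=\frac{\mathsf d-r\mathsf b}{1-r^2},\qquad
 \mathsf t=\frac{\mathsf b-r\mathsf d}{1-r^2}.
\end{equation}
The first row of $\mathsf t$ is $\cT(H_0+\Ht_0,\,H_1+\Ht_1)$, so $\cT'$ vanishes exactly when $\cT$ does.
If $\cT\neq0$, the ratio of these two entries is positive for both sets, which forces $e^{2i\omega}=1$.

If $\cT=0$, consider $(v_0'^++v_0'^-)(v_1'^++v_1'^-)^*/4$.
It must equal the nonnegative number $F_0'F_1'|\cV'|^2$.
In terms of the true parameters it is
\begin{align}
 &(F_0\cV\cos\omega-iG_0\cA\sin\omega)\nonumber\\
 &\qquad\times(F_1\cV\cos\omega+iG_1\cA\sin\omega)^* .
\end{align}
Its imaginary part is $-\Sigma\re(\cV\cA^*)\sin\omega\cos\omega$, so $\sin2\omega=0$.
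The choice $\cos\omega=0$ gives the negative value $-G_0G_1|\cA|^2$ and is excluded.
Hence $e^{2i\omega}=1$ here as well.

All ten amplitudes are now fixed up to one common factor.
The relative phases of $\cV$, $\cA$, and $\cT$ are those of $v_0^++v_0^-$, $v_0^--v_0^+$, and $t_0^+$.
For the two remaining coefficients we write
\begin{align}
 a^++a^-&=2rF_t\cV(1+q^2\kappa_S),\nonumber\\
 a^--a^+&=2rG_t\cA(1+q^2\kappa_P),
\end{align}
with
\begin{equation}
 \kappa_S=\frac{\cS/\cV}{m_\tau(m_b-m_c)},\qquad
 \kappa_P=\frac{\cP/\cA}{m_\tau(m_b+m_c)} .
\end{equation}
For each $\kappa$, the data give $1+q^2\kappa$ up to a positive factor and so decide whether $\kappa$ is real.
If it is not, the measured phase $\gamma=\arg(1+q^2\kappa)$ satisfies $\cot\gamma=(1/q^2+\re\kappa)/\im\kappa$.
Two regular points $q_1^2\ne q_2^2$ then give
\begin{align}
 \im\kappa&=\frac{1/q_1^2-1/q_2^2}{\cot\gamma_1-\cot\gamma_2},\nonumber\\
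 \re\kappa&=\im\kappa\,\cot\gamma_1-1/q_1^2 .
\end{align}
This completes the proof.
The quark masses enter only the moduli of the two ratios.

The moduli $|\cA/\cV|$ and $|\cT/\cV|$ cannot be obtained in this way.
The amplitudes are unchanged when $(\cA,\cP)$ or $\cT$ is multiplied by a positive constant and the corresponding form factors are divided by it.

It remains to see how restrictive regularity is.
We have
\begin{align}
 \det\mathsf d={}&(F_0\cV+rH_0\cT)^2-(G_0\cA-r\Ht_0\cT)^2\nonumber\\
 &-(F_1\cV+rH_1\cT)^2+(G_1\cA-r\Ht_1\cT)^2 .
 \label{eq:det}
\end{align}
The lattice central values and the heavy-quark limit both satisfy $F_0>F_1$ and $G_0>G_1$.
This quadratic form is then nonzero, and condition (i) holds for all coefficients outside a set of measure zero.

Condition (ii) covers the most relevant points of that set.
If $\cT=0$, then $\mathsf b=r\mathsf d$, and neither column of $\mathsf d$ vanishes because $\Sigma>0$.
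Moreover,
\begin{equation}
 \tfrac12\Tr(\eta\mathsf d\eta\mathsf d^\dagger)
 =(F_0^2-F_1^2)|\cV|^2+(G_0^2-G_1^2)|\cA|^2
\end{equation}
is positive, which excludes $|u_1|=|u_2|$.
Every $q^2$ is therefore regular in the absence of a tensor coupling.
In the heavy-quark limit with arbitrary $\cT$, Eq.~\eqref{eq:det} becomes
\begin{equation}
 \det\mathsf d=\frac{4\zeta^2s_+s_-}{q^2}(1+C_{V_L})\,C_{V_R},
\end{equation}
and the Appendix shows that (ii) holds for $C_{V_R}=0$.
In that limit every $q^2$ is regular once $1+C_{V_L}\ne0$.
Since $\det\mathsf d$ is small near the SM, we expect this second inversion to need more data than the first.

\section{Experimental prospects}
\label{sec:exp}
The terms that remove the ambiguity also enlarge the scalar signal.
We compare signed counts in the ideal setting of Ref.~\cite{Li}, with known production angles and uniform efficiency.
We take the hadronic tau decay to be fully reconstructed, so that $\bm\xi$ is known.

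For $\cV=\cA=1$ and $\cT=0$, define $A[O]=\avg{W\operatorname{sgn}O}/\avg W$ for the triple products
\begin{align}
 O_{\rm LR}&=\bm n\cdot(\hz\times\hp),\qquad
 O_N=\hz\cdot(\bm n\times\bm\xi),\nonumber\\
 O_R&=\bm R\cdot(\bm n\times\bm\xi).
\end{align}
The first gives the asymmetry $A_{\rm LR}=(3\pi/8)K_{3s}$ of Ref.~\cite{Li}.
The second measures the normal tau polarization of Ref.~\cite{Penalva}.
The third also uses the $\Lc$--tau spin correlation.

By Eqs.~\eqref{eq:psi} and \eqref{eq:W}, conjugating the coefficients is equivalent to reflecting $\hp$ and $\bm\xi$ in the plane of $\hz$ and $\bm n$.
All three products are odd under this reflection, so only $W_{\rm odd}$ contributes.
For a fixed unit vector $\hat{\bm u}$, one has $\avg{|\hat{\bm u}\cdot(\bm n\times\bm\xi)|}=\tfrac12\cdot\tfrac\pi4=\pi/8$.
The $\bm I$ terms drop out of $A_N$ on averaging over $\hp$.
They drop out of $A_R$ because their $\bm\xi$ average is odd in $\bm n$.
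Equation~\eqref{eq:odd} thus yields
\begin{align}
 A_{\rm LR}&=-\frac{\pi\alpha r}{2\avg W}(F_SF_1\im\cS-G_PG_1\im\cP),\nonumber\\
 A_N&=\frac{\pi}{2\avg W}(F_SF_0\im\cS+G_PG_0\im\cP),\nonumber\\
 A_R&=\frac{\pi}{2\avg W}\avg{|\bm R|}\ \ge\ |A_N| .
 \label{eq:asym}
\end{align}
For a $C_{S_R}$ phase, the two terms that cancel in $A_{\rm LR}$ add in $A_N$.
For a scalar phase, $A_R$ stays nonzero at zero recoil, where the other two vanish.
It comes there from scalar--axial interference, which is absent from $K_{3s}$ and $I_{7,8,9}$.

In the pure-scalar scenario, $\cP=0$, the coefficient and the rate cancel in the ratio
\begin{equation}
 \frac{A_N(q^2)}{A_{\rm LR}(q^2)}
 =-\frac{m_{\Lb}+m_{\Lc}}{\alpha\,m_\tau}\,\frac{f_+(q^2)}{f_\perp(q^2)} .
 \label{eq:ratio}
\end{equation}
The nominal lattice fit~\cite{DLM} gives
\begin{equation}
 \frac{f_+}{f_\perp}=\frac{0.8146-4.899\,z}{1.078-6.417\,z},
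\end{equation}
where its expansion variable obeys $0\le z\le0.061$ in the tau mode.
This ratio is at least $0.751$.
With $\alpha=-0.82$, as in Ref.~\cite{Li}, Eq.~\eqref{eq:ratio} exceeds $4.07$ at every $q^2$.
Neither asymmetry changes sign, so the bound also holds after integration over the spectrum.

The largest $68.3\%$ scalar benchmark of Ref.~\cite{Li} has $|A_{\rm LR}|=3.14\%$.
The same point therefore has $|A_N|\gtrsim12.8\%$.
A $5\sigma$ signal needs $N=25(1-A^2)/A^2$ events, which falls from $2.5\times10^4$ to
\begin{equation}
 N\lesssim1.5\times10^3 .
\end{equation}
For the reference yield of $3.49\times10^4$ events assumed there for LHCb Upgrade~II, the required relative effective efficiency falls from $73\%$ to below $5\%$.
This efficiency must now include the dilution of $\bm\xi$.
On the other hand, $A_N$ needs no $\Lc$ analyzer and can use $\Lc\to pK^-\pi^+$.
These figures compare two ideal samples. They do not include backgrounds, resolution, or the loss from an unobserved tau direction.

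\section{Conclusions}
We have shown that one baryonic cascade determines the full dimension-six $b\to c\tau\bar\nu_\tau$ Hamiltonian with left-handed neutrinos.
The visible momenta in $\Lb\to\Lc(\to\Lambda\pi)\tau^-(\to\pi^-\pi^0\nu_\tau)\bar\nu_\tau$ fix 34 moments.
Equations~\eqref{eq:T}--\eqref{eq:SP} convert them into all five complex coefficients at any $q^2$ where $\Omega\ne0$.
This extends the single-coefficient complementarity of Ref.~\cite{Li} to a simultaneous and unambiguous separation of all phases, with no mesonic input.

Under the conditions of Sec.~\ref{sec:unknown}, the weak phases can be obtained modulo $\pi$ from the positivity of the form factors alone.
Their determination is then free of form-factor uncertainties and of correlations with other fits.
The spin-summed and single-pion distributions retain a conjugation ambiguity at each $q^2$, which extends to the whole spectrum in the heavy-quark limit.

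Our results concern the information contained in the decay distribution.
The precision of a nine-parameter fit at a real detector, where the $\Lb$ momentum and the $\pi^0$ must be reconstructed, remains to be studied.
Right-handed neutrinos are not covered.

\appendix
\section{Helicity amplitude conventions}
The interference between tau helicities depends on the relative phases of the amplitudes.
We therefore derive Eq.~\eqref{eq:psi} in a single convention, using chiral spinors in the dilepton rest frame.

\subsection{Leptonic amplitudes}
The tau helicity spinors are $\chi_+=(\cos\frac\theta2,\sin\frac\theta2)^T$ and $\chi_-=(-\sin\frac\theta2,\cos\frac\theta2)^T$.
They satisfy $\chi_+^\dagger\bm\sigma\chi_+=\bm n$ and $\chi_-^\dagger\bm\sigma\chi_+=\bm e$.
The tau has $E+p=\sqrt{q^2}$ and $E-p=r^2\sqrt{q^2}$.
Up to a common factor, its chiral components $(u_L,u_R)$ are $(r\chi_+,\chi_+)$ for positive helicity and $(\chi_-,r\chi_-)$ for negative helicity.
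The left-chiral antineutrino spinor is proportional to $\chi_+$.

Let $(v^0,\bm v)$ and $s$ be the hadronic matrix elements of the vector and scalar terms in Eq.~\eqref{eq:ham}.
Between left-chiral fields, $\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}$ reduces to $4\,\sigma_i\otimes\sigma_i$.
The tensor term is thus described by $\bm t=8\cT\avg{\Lc|c_R^\dagger\bm\sigma b_L|\Lb}$.
The amplitude is proportional to
\begin{equation}
 u_L^\dagger(v^0+\bm v\cdot\bm\sigma)\chi_++u_R^\dagger(s+\bm t\cdot\bm\sigma)\chi_+ .
\end{equation}
With $a=rv^0+s$, the two helicities give
\begin{equation}
 \Psi_+=a+(r\bm v+\bm t)\cdot\bm n,\qquad
 \Psi_-=(\bm v+r\bm t)\cdot\bm e .
 \label{eq:op}
\end{equation}

\subsection{Baryonic amplitudes}
From here on the Pauli matrices act on the baryon spin.
Both baryons move along $\hz$, with rapidities $0<y_b<y_c$.
Put $\bar y=(y_c+y_b)/2$, $\delta=(y_c-y_b)/2$, and $m_0=\sqrt{m_{\Lb}m_{\Lc}}$.
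Then
\begin{align}
 2m_0\cosh\delta&=\sqrt{s_+},& 2m_0\cosh\bar y&=M_-\sqrt{s_+/q^2},\nonumber\\
 2m_0\sinh\delta&=\sqrt{s_-},& 2m_0\sinh\bar y&=M_+\sqrt{s_-/q^2}.
\end{align}
A baryon of mass $M$ and rapidity $y$ has $u_{L,R}=\sqrt M\,e^{\mp y\sigma_z/2}$ acting on its rest-frame spinor.
In units of $m_0$, the pointlike matrix elements are
\begin{align}
 \gamma^0P_{R,L}:&\ \ e^{\pm\bar y\sigma_z},\qquad
 P_{R,L}:\ \ e^{\mp\delta\sigma_z},\nonumber\\
 \bm\gamma P_{R,L}:&\ \ \pm\big(\sigma_ze^{\pm\bar y\sigma_z}\hz+e^{\pm\delta\sigma_z}\bm\sigma_\perp\big),\nonumber\\
 c_R^\dagger\bm\sigma b_L:&\ \ \sigma_ze^{\delta\sigma_z}\hz+e^{\bar y\sigma_z}\bm\sigma_\perp .
\end{align}
By definition, each helicity form factor multiplies the pointlike value of one component of definite parity in this frame~\cite{FY,Datta}.
Hence
\begin{align}
 v^0&=F_t\cV-G_t\cA\sigma_z,\qquad s=F_S\cS-G_P\cP\sigma_z,\nonumber\\
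 \bm v&=(F_0\cV-G_0\cA\sigma_z)\hz+(F_1\cV\sigma_z-G_1\cA)\bm\sigma_\perp,\nonumber\\
 \bm t&=\cT\big[(H_0+\Ht_0\sigma_z)\hz+(H_1\sigma_z+\Ht_1)\bm\sigma_\perp\big].
\end{align}
Inserting these in Eq.~\eqref{eq:op} gives Eqs.~\eqref{eq:vt}, \eqref{eq:abd}, and \eqref{eq:psi}.
The transversity amplitudes of Refs.~\cite{Boer,Li} are related to ours by
\begin{align}
 A_{\perp j}+\lambda A_{\parallel j}&=N_Bk_jv_j^\lambda,\nonumber\\
 A^T_{\perp j}+\lambda A^T_{\parallel j}&=-\tfrac12N_Bk_jt_j^\lambda,\nonumber\\
 A_{\perp t}+\lambda A_{\parallel t}&=\sqrt2N_Ba^\lambda/r,
\end{align}
with $k_0=\sqrt2$ and $k_1=-2$.

In the heavy-quark limit with $\cV=\cA\neq0$, the amplitudes reduce to
\begin{align}
 (v_0^\lambda,v_1^\lambda)&=-2\lambda m_0\zeta\,\cV\,(e^{-\lambda\bar y},e^{-\lambda\delta}),\nonumber\\
 (t_0^\lambda,t_1^\lambda)&=8\lambda m_0\zeta\,\cT\,(e^{\lambda\delta},e^{\lambda\bar y}).
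\end{align}
Since $\bar y-\delta=y_b>0$, every row of $\mathsf v$ and $\mathsf t$ is a multiple of $(1,e^{y_b})$.
The same is true of $\mathsf b$ and $\mathsf d$, and $\mathsf d\neq0$ because $\Omega\ne0$.
This is condition (ii) of Sec.~\ref{sec:unknown}.

\end{document}
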